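\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\di}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Conformal gauges of Cantor metric spaces]
{A short count of the conformal gauges of Cantor metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantor metric spaces fall into eight types, according to whether they are doubling, uniformly disconnected, and uniformly perfect.
Ishiki proved that each of the seven types in which one of these properties fails contains exactly continuum many quasi-symmetric equivalence classes.
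We give a short proof that handles the seven types at once.
It attaches copies of one fixed space to the middle-third Cantor set along a convergent sequence, and recovers the rate of convergence from the quasi-symmetric class of the result.
\end{abstract}
\maketitle

\section{Introduction}
Quasi-symmetric maps are the homeomorphisms that distort ratios of distances in a controlled way, and they are basic to analysis on metric spaces (see \cite{TV,H,MT}).
Precisely, a homeomorphism $f:X\to Y$ of metric spaces is \emph{quasi-symmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that any three distinct points $x,y,z\in X$ satisfy
\begin{equation}\label{eq:qs}
\frac{d(f(x),f(y))}{d(f(x),f(z))}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right).
\end{equation}
These maps are closed under composition and inversion, so they define an equivalence relation.
The class of a space is called its \emph{conformal gauge}.

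A \emph{Cantor metric space} is a metric space homeomorphic to the middle-third Cantor set $\Gamma\subset[0,1]$.
By a theorem of David and Semmes \cite[Proposition 15.11]{DS}, such a space belongs to the gauge of $\Gamma$ as soon as it is doubling ($D$), uniformly disconnected ($UD$), and uniformly perfect ($UP$).
These three properties are recalled in Section \ref{sec:pre}.
Ishiki \cite{I1} studied the spaces that lack some of them, and we adopt his terminology.

\begin{df}
The \emph{type} of a metric space is the triple $(u,v,w)\in\{0,1\}^3$ whose entries record $D$, $UD$ and $UP$ in this order, with $1$ for a property that holds and $0$ for one that fails.
The type $(1,1,1)$ is \emph{standard}, and the other seven are \emph{exotic}.
We write $\mathscr{M}(u,v,w)$ for the set of conformal gauges of Cantor metric spaces of type $(u,v,w)$.
\end{df}

Our purpose is to give a simpler proof of the main result of \cite{I1}.

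\begin{thm}[{\cite[Theorem 1.1]{I1}}]\label{thm:many}
If $(u,v,w)$ is an exotic type, then
\[
\card(\mathscr{M}(u,v,w))=2^{\aleph_0}.
\]
\end{thm}

The only earlier proof known to us is the original one, which rests on two constructions.
The first builds, for each property $P$, a Cantor metric space in which exactly one point has no neighborhood with $P$.
It uses telescopes of infinitely many rescaled spaces, and needs uniform estimates for each of the three properties.
The second uses iterated derived sets to build continuum many pairwise non-homeomorphic closed subsets of $\Gamma$.
Products and direct sums then combine the two.
In related work, Ishiki \cite{I2} examined how the types are distributed in the space of metrics on $\Gamma$.
Shiga \cite[Theorem IV]{Sh} used a growth exponent to separate uncountably many Cantor subsets of the line up to quasiconformal maps of the plane.
His equivalence requires an ambient map, so it does not by itself separate conformal gauges.

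Our proof needs neither of the two constructions.
It uses the following set.

\begin{df}
The \emph{regular part} $R(X)$ of a metric space $X$ consists of the points that have a neighborhood of standard type in the induced metric.
\end{df}

The argument runs as follows.
Given an exotic type and a sequence $A$ in $\Gamma$ converging to $0$, we form a \emph{comb} with spine $\Gamma$ by attaching the same teeth, without rescaling, at every point of $A$.
The teeth determine the type.
The regular part is the spine with $A$ removed, so a quasi-symmetric map of combs induces a quasi-symmetric map of $\Gamma$ that matches the two sequences.
Such a map can multiply the exponent of a point $3^{-n}$ only by a bounded factor.
Hence the sequences $(3^{-\lfloor t^k\rfloor})_{k\ge1}$ with $t\ge 2$ give distinct gauges.

Several ingredients are borrowed.
The idea of encoding a closed subset of $\Gamma$ in the locus where a property fails is Ishiki's, and the complement of $R(X)$ is a variant of his sets $S_P(X,d)$ \cite[Definition 1.2]{I1}.
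Two of our three teeth are his ultrametric examples \cite[Lemmas 6.8 and 6.9, Propositions 7.1 and 7.2]{I1}, which he used for a different theorem.
The third is a classical generalized Cantor set.
The upper bound is the same separability count as in \cite{I1}, and Lemma \ref{lem:rate} uses the familiar iteration behind the H\"older estimates for quasi-symmetric maps (see \cite{TV} and \cite[Chapter 11]{H}).
What we add is the spine.
It makes the gauge remember the position of the encoded set in $\Gamma$, and for this reason convergent sequences suffice.

Section \ref{sec:pre} contains the definitions and the two classical theorems that we quote.
Both are also taken as known in \cite{I1}, and no result of that paper is used.
We describe the teeth in Section \ref{sec:model} and the combs in Section \ref{sec:comb}.
Theorem \ref{thm:many} is deduced in Section \ref{sec:prf}.

\section{Preliminaries}\label{sec:pre}
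\subsection{Cantor Metric Spaces}
We put $\nn=\{1,2,\dots\}$ and denote every metric by $d$.
Subsets carry the induced metric, and finite products carry the maximum metric.
Cantor metric spaces are recognized by Brouwer's theorem.

\begin{thm}[{see \cite[Theorem 30.3]{W}}]\label{thm:Brouwer}
A non-empty, compact, totally disconnected metric space without isolated points is homeomorphic to $\Gamma$.
\end{thm}

\subsection{The Three Properties}
For $\delta\in(0,1)$, a \emph{$\delta$-chain} is a finite sequence $x_0,\dots,x_m$ with $x_0\ne x_m$ and $d(x_{i-1},x_i)\le\delta d(x_0,x_m)$ for $1\le i\le m$.
A metric space $X$ is
\begin{itemize}
\item \emph{doubling} if there is $N\in\nn$ such that, for all $r>0$, every subset of diameter at most $r$ is a union of at most $N$ sets of diameter at most $r/2$;
\item \emph{uniformly disconnected} if for some $\delta\in(0,1)$ it contains no $\delta$-chain;
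\item \emph{uniformly perfect} if there is $\rho\in(0,1]$ such that, for all $x\in X$ and $r\in(0,\di X)$, some $y\in X$ satisfies $\rho r\le d(x,y)\le r$.
\end{itemize}
The first condition is equivalent to the usual one with balls, up to a change of $N$.

\begin{thm}[see \cite{TV,DS,MT}]\label{thm:inv}
Quasi-symmetrically equivalent metric spaces have the same type.
\end{thm}

\begin{exam}\label{exm:central}
Let $q_0,q_1,\dots\in(0,1/3]$.
Call $[0,1]$ the interval of level $0$.
The intervals of level $n+1$ are obtained by deleting from each interval of level $n$ its open middle part of relative length $q_n$.
The points that are never deleted form a Cantor metric space $E$ of diameter $1$, which contains all endpoints.
The common length $\ell_n$ of the intervals of level $n$ satisfies $\ell_n/3\le\ell_{n+1}<\ell_n/2$.

As a subset of $\rr$, the space $E$ is doubling.
It is also uniformly perfect.
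Indeed, for $x\in E$ and $r\in(0,1)$, the least $n$ with $\ell_n\le r$ has $\ell_n>r/3$.
So one endpoint of the interval of level $n$ containing $x$ lies at distance between $r/6$ and $r$ from $x$.

If $q_n=1/3$ for all $n$, then $E=\Gamma$.
A chain in $\Gamma$ must jump over the middle third of the smallest interval of the construction that contains both its ends.
Hence $\Gamma$ has no $(1/4)$-chain, and it is of standard type.
\end{exam}

\subsection{Subspaces and Products}
\begin{lem}\label{lem:prod}
Each of the properties $D$ and $UD$ passes to subspaces and to finite products.
\end{lem}
\begin{proof}
The case of subspaces is immediate.
To cover a subset of a product, cover each of its projections and take products of the covering sets.
A $\delta$-chain in a product projects to a $\delta$-chain in a factor that realizes the distance between its ends.
\end{proof}

\section{Model Spaces}\label{sec:model}
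For each of the three properties, we fix a space that violates it everywhere and has the other two.

\begin{df}
For distinct $x,y\in\{0,1\}^{\nn}$, let $\nu(x,y)$ be the first index at which they differ.
Let $Y_D$ and $Y_{UP}$ be the set $\{0,1\}^{\nn}$ with the ultrametrics
\[
d(x,y)=\frac{1}{\nu(x,y)}\qquad\text{and}\qquad d(x,y)=\frac{1}{\nu(x,y)!},
\]
respectively.
Let $Y_{UD}$ be the set $E$ of Example \ref{exm:central} with $q_n=1/(n+3)$.
\end{df}

All three are Cantor metric spaces of diameter $1$.

\begin{prop}\label{prop:model}
Let $P\in\{D,UD,UP\}$.
\begin{enumerate}
\item The space $Y_P$ has the two properties other than $P$.
\item If a non-empty open subset $V$ of a metric space $Z$ is isometric to an open subset of $Y_P$, then $Z$ fails $P$.
\end{enumerate}
\end{prop}
\begin{proof}
We identify $V$ with its image in $Y_P$.
The ultrametric inequality excludes all $\delta$-chains, so $Y_D$ and $Y_{UP}$ are uniformly disconnected.

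Case (i): $P=D$.
Every number $1/n$ occurs as a distance from every point, so $Y_D$ is uniformly perfect with $\rho=1/2$.
Fix $x\in V$.
For all large $n$, varying the coordinates $n+1,\dots,2n$ of $x$ gives $2^n$ points of $V$ with mutual distances in $[1/(2n),1/(n+1)]$.
With $r=1/(n+1)$, these points form a set of diameter $r$, and no set of diameter at most $r/2$ contains two of them.
Thus $Z$ is not doubling.

Case (ii): $P=UD$.
Assertion (1) was shown in Example \ref{exm:central}.
For all large $n$, there is an interval $J$ of level $n$ with $J\cap Y_{UD}\subset V$.
Every gap deleted from $J$ has length at most $q_n\ell_n$.
Choose $m>n$ with $\ell_m\le q_n\ell_n$.
The endpoints of the intervals of level $m$ in $J$, in increasing order, form a $q_n$-chain in $V$.
As $q_n\to0$, the space $Z$ is not uniformly disconnected.

Case (iii): $P=UP$.
The $n$-th coordinate splits a subset of $Y_{UP}$ of diameter $1/n!$ into two sets of diameter at most $1/(n+1)!$, so $Y_{UP}$ is doubling.
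Fix $x\in V$ and put $r=1/(2\cdot n!)$.
For all large $n$ we have $r<\di Z$, and every $y\in Z$ with $d(x,y)\le r$ lies in $V$.
Such a point $y$ satisfies $d(x,y)\le 1/(n+1)!=2r/(n+1)$.
Thus $Z$ is not uniformly perfect.
\end{proof}

\section{Comb Spaces}\label{sec:comb}
From now on we fix an exotic type $(u,v,w)$.
Let $F\subset\{D,UD,UP\}$ be the non-empty set of properties that fail in this type.
Put $Y=\prod_{P\in F}Y_P$ and choose a point $o\in Y$.
For $P\in F$, let $L_P$ be the set of points of $Y$ that agree with $o$ in all coordinates other than $P$.
This axis is an isometric copy of $Y_P$.
Put $W=\bigcup_{P\in F}L_P$.

\begin{df}
A set $A\subset\Gamma$ is \emph{admissible} if it consists of $0$ and a sequence strictly decreasing to $0$.
Its \emph{comb space} is
\[
X(A)=(\Gamma\times\{o\})\cup(A\times W)\subset\Gamma\times Y.
\]
We call $\Gamma\times\{o\}$ the \emph{spine}, and the sets $\{a\}\times L_P$ with $a\in A$ and $P\in F$ the \emph{teeth}.
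\end{df}

\begin{prop}\label{prop:comb}
If $A$ is admissible, then $X(A)$ is a Cantor metric space of type $(u,v,w)$, and
\begin{equation}\label{eq:reg}
R(X(A))=(\Gamma\setminus A)\times\{o\}.
\end{equation}
\end{prop}
\begin{proof}
The comb is closed in $\Gamma\times Y$, so it is compact and totally disconnected.
It has no isolated point, because the spine and the teeth have none.
By Theorem \ref{thm:Brouwer}, it is a Cantor metric space.

Let $P\notin F$.
Then $\Gamma$ and all the factors of $Y$ have $P$, by Example \ref{exm:central} and Proposition \ref{prop:model}(1).
If $P$ is $D$ or $UD$, then $X(A)$ has $P$ by Lemma \ref{lem:prod}.
If $P=UP$, then the spine and the teeth are uniformly perfect with a common constant $\rho$.
They cover $X(A)$, and they all have diameter $1=\di X(A)$, so the same $\rho$ works for $X(A)$.

Let $P\in F$ and $a\in A\setminus\{0\}$, and put
\[
V_{a,P}=\{a\}\times(L_P\setminus\{o\}).
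\]
Since $a$ is isolated in $A$, this set consists of the points of $X(A)$ whose $\Gamma$-coordinate is close to $a$ and whose $P$-coordinate differs from that of $o$.
It is therefore open in $X(A)$, and $X(A)$ fails $P$ by Proposition \ref{prop:model}(2).
Thus $X(A)$ has type $(u,v,w)$.

It remains to prove \eqref{eq:reg}.
The union of the sets $V_{a,P}$ is dense in $A\times W$.
So if $Z$ is a neighborhood in $X(A)$ of a point of $A\times W$, then the interior of $Z$ meets some $V_{a,P}$.
Applying Proposition \ref{prop:model}(2) to this intersection, we see that $Z$ fails $P$.
Hence no point of $A\times W$ is in $R(X(A))$.
On the other hand, each $x\in\Gamma\setminus A$ has an open neighborhood $U$ in $\Gamma$ that misses $A$ and is a scaled copy of $\Gamma$.
Then $U\times\{o\}=X(A)\cap(U\times Y)$ is a neighborhood of $(x,o)$ of standard type.
\end{proof}

\section{Abundance of Conformal Gauges}\label{sec:prf}
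\subsection{Rates of Convergence}
For each real number $t\ge2$, we define an admissible set by
\[
A_t=\{0\}\cup\{\,3^{-\lfloor t^k\rfloor}\mid k\in\nn\,\}.
\]

\begin{lem}\label{lem:rate}
Let $s,t\ge2$.
If a quasi-symmetric homeomorphism $g:\Gamma\to\Gamma$ maps $A_s$ onto $A_t$, then $s=t$.
\end{lem}
\begin{proof}
The only accumulation point of either set is $0$, so $g(0)=0$.
For $n\ge0$, inequality \eqref{eq:qs} at the points $0$, $3^{-n}$, $3^{-n-1}$ reads $g(3^{-n})\le\eta(3)\,g(3^{-n-1})$.
Since $g(1)>0$, there is $C>0$ such that
\[
g(3^{-n})\ge g(1)\,\eta(3)^{-n}\ge 3^{-Cn}\qquad\text{for all }n\in\nn.
\]
The $k$ largest points of $A_s$ are therefore mapped to $k$ distinct points of $A_t$, each at least $3^{-Cs^k}$.
The $k$-th largest point of $A_t$ is $3^{-\lfloor t^k\rfloor}$, so $\lfloor t^k\rfloor\le Cs^k$ for all $k\in\nn$.
This forces $t\le s$.
The same argument for $g^{-1}$ gives $s\le t$.
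\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}
\begin{proof}
By Proposition \ref{prop:comb}, the gauge of $X(A_t)$ belongs to $\mathscr{M}(u,v,w)$ for every $t\ge2$.
Suppose that $f:X(A_s)\to X(A_t)$ is a quasi-symmetric homeomorphism.
The restrictions of $f$ and $f^{-1}$ are quasi-symmetric onto their images, so Theorem \ref{thm:inv} shows that $f$ maps $R(X(A_s))$ onto $R(X(A_t))$.
By \eqref{eq:reg}, this means that
\[
f\bigl((\Gamma\setminus A_s)\times\{o\}\bigr)=(\Gamma\setminus A_t)\times\{o\}.
\]
The complement of a countable set is dense in $\Gamma$.
Taking closures, we find that $f$ maps spine onto spine.
It thus induces a quasi-symmetric homeomorphism of $\Gamma$ that maps $A_s$ onto $A_t$, and Lemma \ref{lem:rate} gives $s=t$.
Hence $\card(\mathscr{M}(u,v,w))\ge2^{\aleph_0}$.

Conversely, a compact metric space is determined up to isometry by the distances between the terms of a dense sequence, that is, by an element of $\rr^{\nn\times\nn}$.
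Hence $\card(\mathscr{M}(u,v,w))\le2^{\aleph_0}$.
\end{proof}

\end{document}
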